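\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]

\newcommand{\finishproof}{\hfill $\Box$ \vspace{3mm}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\im}{\mathop{\rm Im}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ep}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\vs}{\varsigma}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\Ga}{\Gamma}
\newcommand{\De}{\Delta}
\newcommand{\Om}{\Omega}

\begin{document}

\title{On normalized differentials on curves of infinite genus with separated branch points}
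\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Normalized differentials are shown to exist, and to be analytic in parameters, on every hyperelliptic curve
whose branch points come in uniformly separated pairs. No asymptotics of the branch points is assumed.
The zeros of the differentials are quadratically close to the midpoints of the pairs when the separation parameter is
eventually bounded by a number less than $\sqrt2-1$. This constant is optimal.
\end{abstract}

\section{Introduction}\label{sec:intro}
Let $\W$ be an open ball in a complex Banach space and let $R:\C\times\W\to\C$ be analytic.
This paper is concerned with the curves
\[
\CC_\varphi:=\{(\la,w)\in\C^2\,|\,w^2=R(\la,\varphi)\},\qquad\varphi\in\W .
\]
The model case is $R=\De^2-4$, where $\De$ is the discriminant of the Zakharov-Shabat operator
\[
L(\varphi)=i\begin{pmatrix}1&0\\0&-1\end{pmatrix}\partial_x+\begin{pmatrix}0&\varphi_1\\ \varphi_2&0\end{pmatrix}
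\]
with a $1$-periodic potential. In that case Kappeler, Lohrmann and Topalov \cite{KLT} constructed normalized
differentials, and located their zeros, in an $L^2$-neighborhood of any finite gap potential whose periodic eigenvalues
are at most double. Kappeler and Topalov \cite{KT} removed the finite gap assumption. Both proofs rely on the fact that
the branch points $\la_k^\pm$ satisfy $\sum_k|\la_k^\pm-k\pi|^2<\infty$.
We show that no asymptotic information is needed. What matters is how well the pairs $\la_k^\pm$ are separated from each
other, and we determine how much separation is required.

Fix pairwise disjoint simply connected domains $U_k\subseteq\C$, $k\in\Z$, and conformal maps $\Phi_k$ of the unit
disk $\D$ onto $U_k$. Their shapes, sizes and positions are arbitrary. Set
\[
U_k(s):=\Phi_k(\{|z|<s\}),\qquad c_k:=\Phi_k(0),\qquad r_k:=|\Phi_k'(0)| .
\]
We consider two separation conditions.
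\begin{itemize}
\item[(S1)] There is $0<\theta<1$ so that for any $\varphi\in\W$ the zeros of $R(\cdot,\varphi)$, counted with
multiplicities, can be listed as $\la_k^-,\la_k^+\in\overline{U_k(\theta)}$, $k\in\Z$.
\item[(S2)] There are $\vartheta<\sqrt2-1$ and a finite set $I_0\subseteq\Z$ so that
$\la_k^\pm\in\overline{U_k(\vartheta)}$ for any $k\notin I_0$ and $\varphi\in\W$.
\end{itemize}
For a single curve, (S1) asks for disjoint collars around the pairs with moduli bounded from below, and the number
$\sqrt2-1$ corresponds to the modulus $1/4$ (see Appendix B). Put
\[
\tau_k:=(\la_k^-+\la_k^+)/2,\qquad\ga_k:=\la_k^+-\la_k^- .
\]
Under (S1) we fix an analytic branch of $\sqrt R$ on $(\C\setminus\bigcup_k\overline{U_k(\theta)})\times\W$. Let $A_k$
be the lift to this sheet of a counterclockwise contour in $U_k$ around $\overline{U_k(\theta)}$.

\begin{Th}\label{Th:main}
Assume {\rm (S1)}.
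\begin{itemize}
\item[$(i)$] There is $p_0=p_0(\theta)>2$ so that for any $2<p\le p_0$, $n\in\Z$ and $\varphi\in\W$ exactly one entire
function $\zeta_n(\cdot,\varphi)$ satisfies
\begin{equation}\label{e:normalization}
\frac1{2\pi}\oint_{A_m}\frac{\zeta_n(\la,\varphi)}{\sqrt{R(\la,\varphi)}}\,d\la=\de_{mn}\qquad\forall m\in\Z
\end{equation}
and is such that $|\zeta_n/\sqrt R|^p$ is area integrable outside some compact set.
It does not depend on $p$, and $\zeta_n:\C\times\W\to\C$ is analytic. If $\ga_k=0$ and $k\ne n$, then $\zeta_n$ vanishes
at $\tau_k$.
\item[$(ii)$] Assume in addition {\rm (S2)}. Then there are $N\ge1$, a compact set $\K\subseteq\C$, and
$C=C(\theta,\vartheta)$ with the following property. For any $n\in\Z$ and $\varphi\in\W$, the zeros of
$\zeta_n(\cdot,\varphi)$, counted with multiplicities, can be listed as $\si_k^{(n)}$, $k\ne n$, so that
$\si_k^{(n)}\in\K$ for $|k|\le N$, while for $|k|>N$ the zero $\si_k^{(n)}$ is simple, lies in $U_k$, is analytic in
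$\varphi$, and satisfies
\begin{equation}\label{e:zeros}
|\si_k^{(n)}-\tau_k|\le C\,|\ga_k|^2/r_k .
\end{equation}
If $I_0=\emptyset$, the statements made for $|k|>N$ hold for all $k\ne n$.
\end{itemize}
\end{Th}

The gaps $\ga_k$ need not tend to zero, and the pairs need not follow a line. For example, they may be spread over a
two-dimensional lattice. The next result shows that the hypotheses are sharp.

\begin{Th}\label{Th:sharp}
$(i)$ For any $\sqrt2-1<\vartheta<1$ there is a curve with $\la_k^\pm\in\overline{U_k(\vartheta)}$ for all $k$ such that,
along an infinite sequence of indices, $0<|\ga_k|/r_k\to0$ and $\zeta_0$ has no zero in the disk
$|\la-\tau_k|\le|\ga_k|/4$. Hence Theorem \ref{Th:main} $(ii)$ fails if $\sqrt2-1$ is replaced by any larger number.

$(ii)$ Theorem \ref{Th:main} $(i)$ fails if {\rm (S1)} is weakened to $\la_k^\pm\in U_k$. There are a curve and a locally
finite family of disjoint Jordan domains $U_k\ni\la_k^\pm$ for which no entire solution $\zeta_0$ of
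\eqref{e:normalization} has finite order or satisfies the integrability condition for any $p$.
\end{Th}

We make no claim about the endpoint $\vartheta=\sqrt2-1$. As in \cite{KLT,KT}, the existence of the cycles $A_k$ forces
the zeros of $R$ to be at most double.

\vspace{0.2cm}

\noindent\textit{Applications:} For the Zakharov-Shabat operator, Theorem \ref{Th:main} allows us to pass from square
integrable to integrable potentials and to compute the leading coefficient in \eqref{e:zeros}.
Let $L^1_c:=L^1(\T,\C)\times L^1(\T,\C)$, $\pi_0:=1$, and $\pi_k:=k\pi$ for $k\ne0$. Infinite products are understood as
limits of the products over $|k|\le M$.

\begin{Th}\label{Th:ZS}
Let $\varphi_*\in L^1_c$ be such that all zeros of $\De(\cdot,\varphi_*)^2-4$ are at most double. Then $R=\De^2-4$
satisfies {\rm (S1)} and {\rm (S2)} on a ball $\W\subseteq L^1_c$ around $\varphi_*$. With the branch
\eqref{e:canonical} of $\sqrt R$,
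\begin{equation}\label{e:product}
\zeta_n(\la,\varphi)=-\frac2{\pi_n}\prod_{k\ne n}\frac{\si_k^{(n)}-\la}{\pi_k}\,.
\end{equation}
Moreover, uniformly in $\varphi\in\W$, $n\in\Z$ and $|k|>N$, $k\ne n$,
\begin{equation}\label{e:refined}
\si_k^{(n)}=\tau_k+\frac{\ga_k^2}{8}\Big(\frac1{\tau_n-\tau_k}+O(b_k)\Big),\qquad
b_k:=\frac1{k^2}+\sum_{j\in\Z}\frac{|\ga_j|^2}{(1+|j-k|)^2}\,.
\end{equation}
\end{Th}

For every $\varphi\in\W$ one has $b_k\to0$, so the choice $n=k+1$ shows that the order $\ga_k^2$ is attained.
For square integrable potentials $(b_k)\in l^1$. Thus \eqref{e:refined} also sharpens the estimates $O(\ga_k^2)$ of
\cite{KLT} and $\ga_k^2\,l^2(k)$ of \cite{KT} for $\si_k^{(n)}-\tau_k$.

\vspace{0.2cm}

Section \ref{sec:local} treats a single pair of branch points. In Section \ref{sec:set-up} the differentials are obtained
from a convergent series, which proves Theorem \ref{Th:main} $(i)$. The central step is Section \ref{sec:finite}.
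There we show that, for finitely many gaps below the threshold, the exponential of the Abelian integral is univalent on a
suitably cut plane. Koebe's distortion theorem then takes over the role of the asymptotics. The pairs in $I_0$ are put back
in Section \ref{sec:uniformity}, where Theorem \ref{Th:main} $(ii)$ is proved. Sections \ref{sec:ZS} and \ref{sec:sharp}
contain the proofs of Theorems \ref{Th:ZS} and \ref{Th:sharp}.

\vspace{0.2cm}

\noindent\textit{Related results:} The closest earlier work is \cite{KT}. The idea of treating the normalization as a
linear problem, with uniqueness coming from Stokes' formula, is already used there. Potentials near those of real type
are treated in \cite{GKP}. For the extension of that theory to Fourier-Lebesgue spaces, where
$\la_k^\pm=k\pi+l^p(k)$ with $p<\infty$, see \cite{KM} and the references therein. Square integrable differentials on
surfaces with prescribed asymptotic geometry are studied in \cite{FKT}, and differentials with prescribed periods on
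surfaces obtained by opening infinitely many nodes in \cite{Tr}.

Several of our tools are classical. Inverting an equation with the Beurling transform in $L^p$, for $p$ close to $2$, is
the method of Bojarski and Ahlfors-Bers (see \cite[Chapter V]{Ah}). Lemma \ref{Lem:T} $(iii)$ is an area inequality of
Grunsky type (cf.\ \cite{RSS}). Section \ref{sec:finite} is in the spirit of Koebe's continuity method for slit mappings,
and Lemma \ref{Lem:segment} is an instance of Teichm\"uller's modulus problem. For real branch points, conformal maps onto
slit domains were brought into spectral theory by Marchenko and Ostrovskii \cite{MO}.

\section{A pair of branch points}\label{sec:local}
Assume (S1), and set $\rho:=(1+\theta)/2$ and $\rho':=(1+\rho)/2$. We freely use Koebe's growth and distortion
theorems \cite{Po}. In particular, $|\Phi_k'|$ is comparable with $r_k$ on $|z|\le\rho'$, with constants depending only on
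$\theta$. For $k\ne0$ the function $\Phi_k-c_0$ is univalent and has no zeros, so its values on a compact subset of $\D$
are comparable in modulus, uniformly in $k$. As $\la_k^\pm\to\infty$, it follows that $\Phi_k\to\infty$ locally
uniformly. Hence the sets $\overline{U_k(s)}$ form a locally finite family for any $s<1$.

\vspace{0.2cm}

\noindent\textit{Admissible functions:} For $|\al|,|\be|\le\theta$ put
\[
z_0:=\frac{\al+\be}2,\qquad\de:=\frac{\be-\al}2,\qquad\vs(z):=\sqrt{(z-\al)(z-\be)} ,
\]
where $\vs$ is holomorphic off the segment $[\al,\be]$ and $\vs\sim z$ at infinity. Let $\theta<s\le1$.
A holomorphic function $g$ on $\{|z|<s\}\setminus[\al,\be]$ is called {\em admissible} if $\vs g$ extends holomorphically to
the whole disk. Its {\em period} is
\begin{equation}\label{e:period}
\frac1{2\pi i}\oint g\,dz=\int_{-1}^1(\vs g)(z_0+\de x)\,d\nu(x),\qquad d\nu:=\frac{dx}{\pi\sqrt{1-x^2}}\,.
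\end{equation}
For a Laurent series $g$ we write $g=g_++g_-$, where $g_-$ collects the negative powers. If $g$ is holomorphic in $|z|<s$,
define
\begin{equation}\label{e:T}
Tg(z):=-\frac{(\vs g)_-(z)}{\vs(z)}=\frac1{2\pi i\,\vs(z)}\oint_{|\xi|=s'}\frac{\vs(\xi)g(\xi)}{\xi-z}\,d\xi ,
\end{equation}
where $\theta<s'<\min(s,|z|)$. This function is holomorphic off $[\al,\be]$ and is $O(z^{-2})$ at infinity.

\begin{Lemma}\label{Lem:T}
$(i)$ An admissible function of period zero has a unique primitive of the form $F=\vs h$ with $h$ holomorphic in the disk,
called its odd primitive. One has $h=(\tilde F/\vs)_+$ for any primitive $\tilde F$.

$(ii)$ A holomorphic function $g$ on an annulus $s'<|z|<s$, $s'\ge\theta$, extends to an admissible function of period zero
if and only if $g_-=Tg_+$.

$(iii)$ If $g$ is holomorphic in $|z|<\rho$, then
$\|Tg\|_{L^2(|z|>\rho)}\le(\theta/\rho)^2\|g\|_{L^2(|z|<\rho)}$.
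\end{Lemma}
{\em Proof.} If $\al=\be$, then $T=0$, the admissible functions of period zero are the holomorphic ones, and all claims are
clear. Let $\al\ne\be$.

$(i)$ The double cover of the disk branched at $\al,\be$ is an annulus. On it $g\,dz$ is a holomorphic differential with
zero period, odd under the exchange of sheets. So it has a unique odd primitive, and odd holomorphic functions have the
form $\vs h$. The formula for $h$ holds since $(1/\vs)_+=0$.

$(ii)$ The function $\vs(g_++Tg_+)=(\vs g_+)_+$ is holomorphic in the disk, and $Tg_+=O(z^{-2})$. Conversely, if $g$ is
admissible of period zero, then $\vs g_-$ vanishes at infinity. Hence $\vs g=(\vs g)_+=(\vs g_+)_+$.

$(iii)$ Let $\sum_j a_jz^j$ be a primitive of $g+Tg$ on $\theta<|z|<\rho$. By Stokes' formula on the double cover, where
the two boundary circles contribute equally,
\[
0\le\iint_{|z|<s}|g+Tg|^2=\pi\sum_{j\in\Z}j|a_j|^2s^{2j},\qquad\theta<s<\rho .
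\]
Let $s\downarrow\theta$. Then
\[
\sum_{j\ge1}j|a_{-j}|^2\rho^{-2j}\le\frac{\theta^2}{\rho^2}\sum_{j\ge1}j|a_{-j}|^2\theta^{-2j}
\le\frac{\theta^2}{\rho^2}\sum_{j\ge1}j|a_j|^2\theta^{2j}\le\frac{\theta^4}{\rho^4}\sum_{j\ge1}j|a_j|^2\rho^{2j},
\]
which is the claim.
\finishproof

\noindent\textit{Back to the $\la$-plane:} Let $\al_k,\be_k$ be the preimages of $\la_k^-,\la_k^+$ under $\Phi_k$, let
$T_k$ be the corresponding operator \eqref{e:T}, and let $G_k:=\Phi_k([\al_k,\be_k])$. On $\C\setminus G_k$ define
$w_k(\la):=\sqrt{(\la-\la_k^-)(\la-\la_k^+)}$ by $w_k\sim\la$ at infinity. For $J\subseteq\Z$ put
\[
\Om^J:=\C\setminus\bigcup_{k\in J}G_k,\qquad\Om^J_\rho:=\C\setminus\bigcup_{k\in J}\overline{U_k(\rho)} .
\]
These sets are open and connected. We omit $J$ if $J=\Z$.

We say that $f$ is {\em admissible at $k$} if $f^{[k]}:=(f\circ\Phi_k)\Phi_k'$ is admissible on $\D$, and call the period
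of $f^{[k]}$ the period of $f$ at $k$. As $(w_k\circ\Phi_k)/\vs$ is holomorphic and has no zeros in $\D$, admissibility means
that $w_kf$ extends holomorphically to $U_k$. Therefore
\begin{equation}\label{e:zeta-f}
\zeta_n=-i f_n\sqrt R
\end{equation}
is an entire solution of \eqref{e:normalization} if and only if $f_n$ is holomorphic on $\Om$ and admissible at every $k$,
with period $\de_{kn}$.

\section{Analytic set-up}\label{sec:set-up}
We use the following facts on the Beurling transform
\[
S\mu(\la)=-\frac1\pi\,{\rm p.v.}\!\iint_\C\frac{\mu(\xi)}{(\la-\xi)^2}
\]
(see \cite[Chapter V]{Ah}). It is an isometry of $L^2(\C)$, and it is bounded on $L^p(\C)$, $2<p<\infty$, with
$\|S\|_p\to1$ as $p\to2$. For $\mu\in L^p(\C)$, $p>2$, there is a continuous function $\Psi$ with distributional
derivatives $\bar\partial\Psi=\mu$ and $\partial\Psi=S\mu$.

Let $\Pi$ be the orthogonal projection of $L^2(|z|<\rho)$ onto the holomorphic functions. For $J\subseteq\Z$ define a
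complex linear operator $\TT_J$ on functions $v:\C\to\C$ as follows. Outside $\bigcup_{k\in J}U_k(\rho)$ set
$\TT_Jv=0$, and for $k\in J$ and $|z|<\rho$ set
\begin{equation}\label{e:TT}
(\TT_Jv)(\Phi_k(z))\,\overline{\Phi_k'(z)}:=-\frac{\rho^2}{\bar z^2}\,\big(T_k\Pi v^{[k]}\big)(\rho^2/\bar z) .
\end{equation}
The $U_k$ are disjoint and the $L^2$-norm of a $1$-form is conformally invariant. So Lemma \ref{Lem:T} $(iii)$ gives
$\|\TT_J\|_2\le(\theta/\rho)^2<1$. By \eqref{e:T} and the distortion theorem, $\|\TT_J\|_\infty\le C(\theta)$.
The Riesz-Thorin theorem now yields $2<p_0<4$ and $q<1$, depending only on $\theta$, with
\begin{equation}\label{e:contraction}
\|S\|_p\,\|\TT_J\|_p\le q\qquad\mbox{for }2\le p\le p_0 .
\end{equation}
From now on $2<p\le p_0$.

\begin{Prop}\label{Prop:linear}
For $k\in J$ let $e_k$ be holomorphic on $U_k$, and assume that $e:=\sum_{k\in J}{\bf 1}_{U_k(\rho)}e_k\in L^p(\C)$.
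Then there is exactly one holomorphic function $u$ on $\Om^J$ with $u\in L^p(\Om^J_\rho)$ such that, for any $k\in J$,
$u+e_k$ is admissible at $k$ with period zero. On $\Om^J_\rho$,
\begin{equation}\label{e:series}
u=S\mu=\sum_{l\ge1}(S\TT_J)^le,\qquad\mu:=\TT_J(1-S\TT_J)^{-1}e .
\end{equation}
In particular, $\|u\|_{L^p(\Om^J_\rho)}+\|\mu\|_p\le C(\theta)\|e\|_p$.
\end{Prop}
{\em Proof.} Let $v:=(1-S\TT_J)^{-1}e$, so that $\mu=\TT_Jv$ and $v=e+S\mu$, and take $\Psi$ as above.
The function $S\mu$ is holomorphic on $\Om^J_\rho$. Fix $k\in J$ and let $F_-$ be the primitive of $T_k\Pi v^{[k]}$ that
vanishes at infinity. The function equal to $F_-(z)$ for $|z|\ge\rho$ and to $F_-(\rho^2/\bar z)$ for $|z|\le\rho$ is
Lipschitz. By \eqref{e:TT} it has the same $\bar\partial$-derivative on $\D$ as $\Psi\circ\Phi_k$. So the two differ by a
holomorphic function, and there is a holomorphic $H$ on $\D$ with
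\[
(S\mu)^{[k]}=H\ \mbox{ on }|z|<\rho,\qquad(S\mu)^{[k]}=H+T_k\Pi v^{[k]}\ \mbox{ on }\rho<|z|<1 .
\]
Put $g:=e_k^{[k]}+H$. Then $v^{[k]}=g$ on $|z|<\rho$, and hence $(S\mu+e_k)^{[k]}=g+T_kg$ on the annulus.
By Lemma \ref{Lem:T} $(ii)$, $S\mu$ continues from $\Om^J_\rho$ to a function $u$ with the required properties.

For uniqueness, let $u$ be a solution with all $e_k=0$. It has a primitive $F$ on $\Om^J$. For each $k\in J$ write
$F\circ\Phi_k=F_++F_-$ on $\theta<|z|<1$, and replace $F$ on $U_k(\rho)$ by $F_+(z)+F_-(\rho^2/\bar z)$.
The resulting function $\hat F$ is locally Lipschitz on $\C$. Let $v:=\partial\hat F$. Then $v=u$ on $\Om^J_\rho$ and
$v^{[k]}=F_+'$ on $|z|<\rho$. By Cauchy's formula,
\[
\sup_{|z|\le\rho}|F_+'|\le C\|u^{[k]}\|_{L^p(\rho<|z|<\rho')} ,
\]
so $v\in L^p(\C)$ by the distortion theorem. As $F_-'=T_kF_+'$, we have $\bar\partial\hat F=\TT_Jv$.
Hence $\bar\partial(v-S\TT_Jv)=0$. An entire function in $L^p$ vanishes, so $v=S\TT_Jv$, and $v=0$ by
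\eqref{e:contraction}.
\finishproof

If $J$ is finite, the integrability of $u$ means that it vanishes at infinity. Since its periods are zero, one then has
$u=O(\la^{-2})$.

Suppose that $\al_k+\be_k$ and $\al_k\be_k$ depend analytically on a parameter. By \eqref{e:T}, so does $\TT_J$ for finite
$J$. For general $J$, $\TT_J$ is the strong limit of a bounded sequence of such operators, and is therefore analytic too.
If $e\in L^p$ is also analytic in the parameter, then so is $u\in L^p(\Om^J_\rho)$.

\vspace{0.3cm}

\noindent{\em Proof of Theorem \ref{Th:main} $(i)$.}
For $n\in J$ apply Proposition \ref{Prop:linear} with $e_n=0$ and $e_k=1/w_n$ for $k\ne n$. Here $e\in L^p$ because
$p>2$. The function
\[
f_n^J:=1/w_n+u
\]
is admissible at each $k\in J$, with period $\de_{kn}$. Let $f_n:=f_n^\Z$ and define $\zeta_n$ by \eqref{e:zeta-f}.
By \eqref{e:series} it does not depend on $p$. Uniqueness follows by applying Proposition \ref{Prop:linear} to the
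difference of two solutions. The claim for $\ga_k=0$ follows from \eqref{e:period}.

By the argument principle, $\al_k+\be_k$ and $\al_k\be_k$ are analytic on $\W$. Hence $\zeta_n$ is analytic on
$\Om_\rho\times\W$. By Cauchy's formula on the curves $\partial U_k(\rho')$, it is analytic on $\C\times\W$.

We know that $f_n\in L^p(\Om_\rho)$, and it remains to estimate $f_n$ on $U_k(\rho)$ for $k\ne n$.
Let $g=f_n^{[k]}$ and $M_k:=\|g\|_{L^p(\rho<|z|<\rho')}$. On $|z|\le\rho$ we have $|(\vs g)'|\le CM_k$.
As the mean \eqref{e:period} vanishes, $|\vs g|\le CM_k(|z-\al_k|+|z-\be_k|)$ there, and so
\[
|g(z)|\le CM_k\big(|z-\al_k|^{-1/2}+|z-\be_k|^{-1/2}\big).
\]
Since $p<4$, this gives $\|f_n\|_{L^p(U_k(\rho))}\le C\|f_n\|_{L^p(U_k(\rho')\setminus U_k(\rho))}$.
Summing the $p$-th powers over $k\ne n$ completes the proof.
\finishproof

\noindent\textit{Finite gap approximation:} For finite $J$, the function $f_n^J\prod_{k\in J}w_k$ is entire, and is a monic
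polynomial of degree $|J|-1$. As $J$ increases to $\Z$, $\TT_J\to\TT_\Z$ strongly. So \eqref{e:series} and the maximum
principle give
\begin{equation}\label{e:approx}
f_n^J\to f_n\ \mbox{ on }\Om_\rho,\qquad w_kf_n^J\to w_kf_n\ \mbox{ on }U_k,
\end{equation}
locally uniformly.

\section{Finite gap curves}\label{sec:finite}
In this section and the next, (S1) and (S2) hold and $\theta_*:=\sqrt2-1$. By uniqueness, $\zeta_n$ does not change when
$\theta$ is increased. So we may assume that $\theta\ge1/2$ and $\vartheta<\theta_*\theta$.

\vspace{0.2cm}

\noindent\textit{Normal forms:} Let $|\al|,|\be|<\theta_*\rho$, let $s\in\{\rho,1\}$, and let $g$ be admissible on $\D$
with period $0$ or $1$.

If the period is $0$, let $F=\vs h$ be the odd primitive of $g$. We call $g$ {\em tame on $|z|<s$} if
\begin{equation}\label{e:form0}
F^2=\psi^2-\ka^2
\end{equation}
for a constant $\ka$ and a univalent function $\psi$ on that disk. The right side has at most two zeros, counted with
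multiplicity. Therefore $h$ has no zeros in $|z|<s$ and, for a suitable sign of $\ka$,
\begin{equation}\label{e:ends}
\psi(\al)=-\ka,\qquad\psi(\be)=\ka .
\end{equation}

If the period is $1$, let $F$ be the odd primitive of $g-1/\vs$ and put $E^\pm:=(z-z_0\pm\vs)e^{\pm F}$.
Then $(E^+)'=gE^+$ and $E^+E^-=\ka^2$, where $\ka:=\de$. The function
\begin{equation}\label{e:form1}
\psi:=(E^++E^-)/2=(z-z_0)\cosh F+\vs\sinh F
\end{equation}
is holomorphic on $\D$ and satisfies \eqref{e:ends} and $(\psi')^2=g^2(\psi^2-\ka^2)$. In this case we call $g$
{\em tame on $|z|<s$} if $\psi$ is univalent on that disk.

If $g$ is tame, then in both cases Lemma \ref{Lem:segment} of Appendix B, applied on $|z|<\rho$, shows that
\begin{equation}\label{e:segment}
[-\ka,\ka]\subseteq\psi(\{|z|<\rho\}).
\end{equation}
This is where the value of $\theta_*$ is used.

\begin{Lemma}\label{Lem:zero}
Let $g$ be tame on $|z|<s$. If its period is $1$, then $\vs g$ has no zero in this disk. If its period is $0$, then $\vs g$
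has exactly one zero $\si$ there. This zero is simple, $|\si|<\rho$, and $|\si-z_0|\le C|\de|^2$ with an absolute constant
$C$.
\end{Lemma}
{\em Proof.} By \eqref{e:ends}, $(\psi^2-\ka^2)/\vs^2$ is holomorphic and has no zeros. This gives the first claim.
For period $0$, differentiating \eqref{e:form0} gives $h\cdot\vs g=\psi\psi'$. So $\vs g$ has the same zeros as $\psi$,
and \eqref{e:segment} shows that there is one, in $|z|<\rho$. By \eqref{e:ends}, Taylor's formula and the distortion theorem,
$|\psi(z_0)|\le C|\psi'(0)||\de|^2$. By the growth theorem, $|\psi(\si)-\psi(z_0)|\ge c|\psi'(0)||\si-z_0|$.
\finishproof

\begin{Lemma}\label{Lem:stability}
Let $g_j$ and $g\not\equiv0$ be as above, with the same period and with branch points $(\al_j,\be_j)\to(\al,\be)$.
Assume that $g_j\to g$ locally uniformly on $\rho<|z|<1$.
\begin{itemize}
\item[$(i)$] If all $g_j$ are tame on $\D$, then so is $g$.
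\item[$(ii)$] If $g$ is tame on $\D$, then $g_j$ is tame on $|z|<\rho$ for large $j$.
\end{itemize}
\end{Lemma}
{\em Proof.} By Lemma \ref{Lem:T} $(i)$, $h_j\to h$ locally uniformly on $\D$. For period $1$ it follows that
$\psi_j\to\psi$. The limit is not constant, since $E^+$ is not, and both claims follow from Hurwitz's theorem.

For period $0$ we have $Q_j:=F_j^2\to Q:=F^2$, and $Q$ is not constant. In $(i)$, $\psi_j$ vanishes at a point $\si_j$ with
$|\si_j|<\rho$. So $\ka_j^2=-Q_j(\si_j)$ is bounded and the $\psi_j$ are locally bounded. A limit of a subsequence
satisfies \eqref{e:form0}. It is not constant, hence it is univalent.

In $(ii)$, $Q'=2\psi\psi'$ vanishes at $\si$, so $Q_j'$ has a zero $\si_j\to\si$. Then $Q_j-Q_j(\si_j)\to\psi^2$.
For large $j$, the only zero of $Q_j-Q_j(\si_j)$ in $|z|<\rho'$ is therefore a double zero at $\si_j$. Thus
$Q_j-Q_j(\si_j)=\psi_j^2$ on that disk, and $\psi_j\to\psi$ for a suitable choice of signs. Consequently $\psi_j$ is
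univalent on $|z|<\rho$ for large $j$.
\finishproof

\noindent\textit{A deformation:} Fix $\varphi\in\W$, a finite set $J\subseteq\Z\setminus I_0$, and $n\in J\cup I_0$.
For complex $t$ with $|t|<t_0:=\rho/\theta$, replace $\al_k,\be_k$ by $t\al_k,t\be_k$ for all $k\in J$. Note that $t_0>1$
and $t_0\vartheta<\theta_*\rho<\theta$. For these branch points, Proposition \ref{Prop:linear} provides two functions on
$\Om^J$ which are admissible at each $k\in J$.
\begin{itemize}
\item $P_t$ is $f_n^J$ if $n\in J$. If $n\in I_0$, it is $(\la-c_n)^{-1}+u$, where $e_k=(\la-c_n)^{-1}$.
\item For $y\in\bigcup_{j\in I_0}U_j$, $B_t(y,\la):=(\la-y)^{-2}+u$, where $e_k=(\la-y)^{-2}$.
\end{itemize}
Both depend analytically on $t$, and $P_0=(\la-c_n)^{-1}$, $B_0=(\la-y)^{-2}$.

\begin{Prop}\label{Prop:univalent}
Let $|t|<t_0$ and let $f$ be one of the following functions:
\begin{itemize}
\item[$(a)$] $P_t$;
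\item[$(b)$] $B_t(y,\cdot)$;
\item[$(c)$] $P_t+\ep B_t(y,\cdot)$ with $\ep\in\C$. Here we assume that there is a closed disk $D\subseteq\Om_\rho$
centered at $y$ and disjoint from the $U_k$, $k\in J$, such that $|(\la-y)f'|<|f|$ on $\partial D$, and that this
inequality persists when $\ep$ is replaced by $x\ep$, $0\le x\le1$.
\end{itemize}
Then $f^{[k]}$ is tame on $\D$ for every $k\in J$. Moreover, the primitives of $f$ are univalent on each disk in
$\Om^J_\rho$ that contains no pole of $f$ and, in case $(c)$, does not meet $D$. In particular, $f$ has no zeros in such
a disk.
\end{Prop}
{\em Proof.} {\em Step 1.} We prove the conclusions under the additional assumption that each $f^{[k]}$, $k\in J$, is tame
on $|z|<\rho$.

Let $\psi_k,\ka_k$ be the data of the normal forms, and identify $U_k$ with $\D$. By \eqref{e:segment},
$\tilde G_k:=\psi_k^{-1}([-\ka_k,\ka_k])$ is an arc, or a point, in $U_k(\rho)$ that joins the two branch points.
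We use it as a new cut, and continue all functions from $\Om^J_\rho$ to
$\tilde\Om:=\C\setminus\bigcup_{k\in J}\tilde G_k$.
Put $E:=\exp\int f\,d\la$ in cases $(a)$ and $(c)$, and $E:=\int f\,d\la$ in case $(b)$. In the first two cases of the
proposition let $D:=\emptyset$. Then $E$ is a single valued meromorphic function on
$(\tilde\Om\cup\{\infty\})\setminus D$. It has exactly one pole, which is simple. The pole is $y$ in case $(b)$ and
$\infty$ otherwise.

With $\sqrt{\xi^2-\ka^2}\sim\xi$ at infinity, the maps
\begin{equation}\label{e:models}
\xi\mapsto\sqrt{\xi^2-\ka^2}\qquad\mbox{and}\qquad\xi\mapsto\xi+\sqrt{\xi^2-\ka^2}
\end{equation}
take $\C\setminus[-\ka,\ka]$ conformally onto the complements of the segment $[-i\ka,i\ka]$ and of the disk
$\{|\xi|\le|\ka|\}$, respectively. If the period at $k$ is $0$, let $m_k$ be the first map with $\ka=\ka_k$, let $Z_k$ be
the segment, and let $Y_k$ be the odd primitive $F$. If the period is $1$, let $m_k$ be the second map, let $Z_k$ be the
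disk, and let $Y_k:=E^+$. Then $Y_k$ is holomorphic on $U_k\setminus\tilde G_k$, and
\[
Y_k=m_k\circ\psi_k\quad\mbox{on }U_k(\rho)\setminus\tilde G_k .
\]
For period $0$ this holds after changing the sign of $\psi_k$ if necessary. For period $1$ the sign of the root is
determined by the fact that $E^+$ has winding number $+1$ about $0$ along a contour around $\tilde G_k$.
On $U_k\setminus\tilde G_k$ we have $E=\ell_k\circ Y_k$, where $\ell_k$ is either a nonconstant affine map or a nonzero
multiple of the exponential function.

Surround each $\tilde G_k$ by a smooth counterclockwise Jordan curve $C_k$ close to it. Then $Y_k(C_k)$ is a
counterclockwise Jordan curve around $Z_k$. As $\ell_k$ is entire, $E(C_k)$ has nonnegative winding number about every
point not on it. The winding number is positive at those points near $\ell_k(Z_k)$.
In case $(c)$, the inequality on $\partial D$ shows that $f$ has winding number zero there and that
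$\mathop{\rm Re}\big(1+(\la-y)f'/f\big)>0$. So $\int f\,d\la$, which is single valued on $\partial D$, maps this circle onto a
counterclockwise convex curve. Hence the winding numbers of $E(\partial D)$ are nonnegative as well.

Let $v$ be a value not on these image curves. By the argument principle, the number of solutions of $E=v$ outside the
curves $C_k$ and $\partial D$ equals $1$ minus the sum of the winding numbers about $v$. The map $E$ is open, and the $C_k$
can be taken arbitrarily close to $\tilde G_k$. It follows that $E$ is injective on $\tilde\Om\setminus D$ and omits each
set $\ell_k(Z_k)$. This proves the statement on primitives. It also shows that $Y_k$ is injective on all of
$U_k\setminus\tilde G_k$ and omits $Z_k$. So $m_k^{-1}\circ Y_k$ continues $\psi_k$ to $U_k\setminus\tilde G_k$, injectively
and with values off $[-\ka_k,\ka_k]$. Since $\psi_k$ maps $\tilde G_k$ bijectively onto this segment, the continuation is
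univalent on $U_k$. Thus $f^{[k]}$ is tame on $\D$.

{\em Step 2.} In cases $(a)$ and $(b)$ consider the parameters $xt$, $0\le x\le1$. The set of $x$ for which all $f^{[k]}$
are tame on $\D$ is closed by Lemma \ref{Lem:stability} $(i)$. It is open by Lemma \ref{Lem:stability} $(ii)$ and Step 1.
It contains $0$, because there $\ka_k=0$ and $\psi_k$ is an affine function of one of $\log(\Phi_k-c_n)$, $\Phi_n$,
$(\Phi_k-y)^{-1}$, all of which are univalent. Hence it contains $1$. In case $(c)$ argue in the same way along $x\ep$,
starting from case $(a)$.
\finishproof

By Bieberbach's inequality for the second coefficient of a univalent function, case $(a)$ gives
\begin{equation}\label{e:bieberbach}
|P_t'(\la)/P_t(\la)|\le4/\mathop{\rm dist}(\la,\partial\Om_\rho),\qquad\la\in\Om_\rho .
\end{equation}

\section{Uniformity}\label{sec:uniformity}
We keep the notation of Section \ref{sec:finite} and compare $f:=f_n^{J\cup I_0}$ with $P_1$. If $I_0=\emptyset$ they are
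equal, so in the next two lemmas we assume that $I_0\ne\emptyset$. All constants in this section are independent of
$J$, $n$ and $\varphi$.

Let $\Ga:=\bigcup_{j\in I_0}\partial U_j(\rho')$, oriented counterclockwise. It is a compact subset of the connected set
$\Om_\rho$. By \eqref{e:bieberbach},
\begin{equation}\label{e:harnack}
\max_\Ga|P_1|\le C\min_\Ga|P_1| .
\end{equation}
Choose $\eta>0$ so that the $20\eta$-neighborhood of $\Ga$ lies in $\Om_\rho\cap\bigcup_{j\in I_0}U_j$. Choose $\Lambda$ so
that this neighborhood lies in the disk $|\la|<\Lambda/2$.

\begin{Lemma}\label{Lem:kernel}
Let $a:=(t_0-1)/(t_0+1)$. For $y\in\Ga$ and $\la\in\Om^J_\rho$ with $|\la|\ge\Lambda$,
\[
|P_1(y)B_1(y,\la)|\le C|\la|^{-a}|P_1(\la)| .
\]
\end{Lemma}
{\em Proof.} Let $D$ be the closed disk of radius $\eta$ around $y$. By \eqref{e:bieberbach}, on $\partial D$ we have
$\eta|P_t'|\le\frac4{19}|P_t|$ and $|P_t|\ge|P_t(y)|/2$. By Proposition \ref{Prop:linear} and Cauchy's estimates,
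$B_t(y,\cdot)$ and its derivative are bounded on $\partial D$, uniformly in $t$ and $y$. Hence there is a constant $M$ so that
case $(c)$ of Proposition \ref{Prop:univalent} applies whenever $|\ep|\le|P_t(y)|/M$. For all these $\ep$ we get
$P_t(\la)+\ep B_t(y,\la)\ne0$. So the holomorphic function
\[
X(t):=P_t(y)B_t(y,\la)/P_t(\la),\qquad|t|<t_0,
\]
satisfies $|X|<M$. By cases $(a)$ and $(b)$ it has no zeros. Harnack's inequality for the positive harmonic function
$\log(M/|X|)$ gives $|X(1)|\le M^{1-a}|X(0)|^a$. Finally, as $|y-c_n|\ge20\eta$,
\[
|X(0)|=\frac{|\la-c_n|}{|y-c_n|\,|\la-y|^2}\le\frac1{|\la-y|^2}+\frac1{|y-c_n|\,|\la-y|}\le\frac C{|\la|}\,.
\]
This proves the lemma.
\finishproof

\begin{Lemma}\label{Lem:comparison}
For $\la\in\Om^J_\rho$ with $|\la|\ge\Lambda$ one has $|f(\la)/P_1(\la)-1|\le C|\la|^{-a}$.
\end{Lemma}
{\em Proof.} Let $v:=f-P_1$. We first show that
\begin{equation}\label{e:v}
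\max_\Ga|v|\le C\max_\Ga|P_1| .
\end{equation}
If $n\in J$, then $v$ is the solution in Proposition \ref{Prop:linear} for the index set $J\cup I_0$, with $e_j=P_1$ for
$j\in I_0$ and $e_k=0$ for $k\in J$. So \eqref{e:v} follows from the estimate in that proposition and the maximum principle.
If $n\in I_0$, the same estimate shows that $f$ is bounded on $\Ga$ by a constant. On the other hand $\max_\Ga|P_1|$ is
bounded from below, as $P_1$ has residue $1$ at $c_n$. So \eqref{e:v} holds again.

The integral of $v$ over each component of $\Ga$ vanishes. Hence $v$ has a primitive $V$ near $\Ga$ with
$\max_\Ga|V|\le C\max_\Ga|v|$. Put
\[
I(\la):=-\frac1{2\pi i}\oint_\Ga V(y)B_1(y,\la)\,dy .
\]
Integration by parts shows that, near $\Ga$, $I$ is the sum of a holomorphic function and
$-\frac1{2\pi i}\oint_\Ga\frac{v(y)}{y-\la}\,dy$. Therefore the function equal to $I-v$ outside $\Ga$ and to $I$ inside is
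holomorphic on $\Om^J$. It vanishes at infinity and is admissible with period zero at each $k\in J$. By
Proposition \ref{Prop:linear} it is zero. So $v=I$ outside $\Ga$, and the claim follows from \eqref{e:v},
\eqref{e:harnack} and Lemma \ref{Lem:kernel}.
\finishproof

\noindent{\em Proof of Theorem \ref{Th:main} $(ii)$.}
Assume first that $I_0\ne\emptyset$. Choose $\Lambda'\ge\Lambda$ so that the bound in Lemma \ref{Lem:comparison} is less
than $1$ for $|\la|\ge\Lambda'$. Choose $N$ so that $I_0\subseteq[-N,N]$ and
$\overline{U_k(\rho')}\subseteq\{|\la|>\Lambda'\}$ for $|k|>N$.

After increasing $N$, independently of $J$, $n$ and $\varphi$, the function $f^{[k]}$ is tame on $|z|<\rho$ for all
$k\in J\setminus\{n\}$ with $|k|>N$. Indeed, suppose that this fails along a sequence $(k_j,J_j,n_j,\varphi_j)$ with
$|k_j|\to\infty$. Let $g_j$ and $\tilde g_j$ be the corresponding functions $f^{[k_j]}$ and $P_1^{[k_j]}$.
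By Proposition \ref{Prop:univalent}, $\tilde g_j$ is tame on $\D$. Multiply $g_j$ and $\tilde g_j$ by the same constant, so
that the normal form of $\tilde g_j$ has $\psi_j'(0)=1$. Each $\psi_j$ is univalent on $\D$ and has a zero in $|z|<\rho$.
So along a subsequence $\psi_j$ converges to a univalent function, and the branch points, $\ka_j$ and $h_j$ converge too.
Then $\tilde g_j$ converges to a function $g$ that is tame on $\D$. By Lemma \ref{Lem:comparison}, $g_j\to g$ locally
uniformly on $\rho<|z|<1$. This contradicts Lemma \ref{Lem:stability} $(ii)$.

Now put
\[
\K:=\{|\la|\le\Lambda'\}\cup\bigcup_{|k|\le N}\overline{U_k(\rho)} .
\]
This set is disjoint from $\overline{U_k(\rho')}$ for $|k|>N$. Let $J\cup I_0$ contain $n$ and all $|k|\le N$, and consider
the polynomial $f\prod_{k\in J\cup I_0}w_k$. For $k\in J$ with $|k|>N$, Rouch\'e's theorem shows that it has as many zeros in
$U_k(\rho')$ as $w_kP_1$. By Lemma \ref{Lem:zero} this number is one if $k\ne n$, and zero if $k=n$.
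By Lemma \ref{Lem:comparison} there are no other zeros outside $\K$. As the degree is $|J\cup I_0|-1$, the number of zeros in
$\K$ equals the number of indices $k\ne n$ with $|k|\le N$.

For $|k|>N$, $k\ne n$, apply Lemma \ref{Lem:zero} to $f^{[k]}$. The zero in $U_k(\rho')$ is $\Phi_k(\si)$, with $|\si|<\rho$
and $|\si-z_0|\le C|\de|^2$. By the distortion theorem,
\[
|\Phi_k(\si)-\Phi_k(z_0)|+|\Phi_k(z_0)-\tau_k|\le Cr_k|\de|^2,\qquad|\ga_k|\ge c\,r_k|\de| ,
\]
with constants depending only on $\rho$. So this zero satisfies \eqref{e:zeros}.

If $I_0=\emptyset$, then $f=P_1$. In this case Proposition \ref{Prop:univalent} and Lemma \ref{Lem:zero} give the same
description for all $k\in J$, with $\K=\emptyset$.

Finally let $J\cup I_0$ increase to $\Z$. By \eqref{e:approx} and Hurwitz's theorem, the description of the zeros passes to
$\zeta_n$. For $|k|>N$, or for all $k$ if $I_0=\emptyset$, the point $\si_k^{(n)}\in\overline{U_k(\rho)}$ is the only zero of
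$\zeta_n$ in $U_k(\rho')$, and it is simple. So it is analytic in $\varphi$.
\finishproof

\section{Zakharov-Shabat operator}\label{sec:ZS}
In this section we prove Theorem \ref{Th:ZS}. Recall that $\De(\la,\varphi)$ is the trace, at $x=1$, of the fundamental
matrix of $L(\varphi)-\la$.

\vspace{0.2cm}

\noindent\textit{Periodic spectrum:} The $j$-th term of the Volterra series for the fundamental matrix is bounded by
$e^{|\im\la|}\|\varphi\|_{L^1}^j/j!$. So $\De$ is analytic on $\C\times L^1_c$. By Cauchy's estimate,
$e^{-|\im\la|}\De$ is Lipschitz in $\varphi$ on bounded sets, uniformly in $\la$. For smooth potentials
\begin{equation}\label{e:Delta}
\De(\la,\varphi)=2\cos\la+o(e^{|\im\la|}),\qquad|\la|\to\infty
\end{equation}
(see \cite{GKP}), and by density \eqref{e:Delta} holds on $L^1_c$. Furthermore, for any $\ep>0$ the error is at most
$\ep e^{|\im\la|}$ for large $|\la|$, uniformly on a sufficiently small ball around $\varphi_*$.

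Now compare $R=\De^2-4$ with $-4\sin^2\la$ by Rouch\'e's theorem. We obtain a ball $\W$ and an integer $N_0$ so that, for
$\varphi\in\W$, $R$ has two zeros in $|\la-k\pi|<\pi/8$ for each $|k|>N_0$, has $4N_0+2$ zeros in
$|\la|<(N_0+\frac12)\pi$, and has no others. For each $\varphi$ we also get $\la_k^\pm=k\pi+o(1)$.

For $|k|>N_0$ let $\Phi_k(z):=k\pi+\pi z/2$. The remaining zeros of $R(\cdot,\varphi_*)$ are at most double. So there are
disjoint Jordan domains $U_k$, $|k|\le N_0$, in the disk $|\la|<(N_0+\frac12)\pi$, each containing two of them.
After shrinking $\W$, (S1) holds, and (S2) holds with $\vartheta=1/4$ and $I_0=\{|k|\le N_0\}$.

\vspace{0.2cm}

\noindent\textit{Product representation:} Let $g^2:=R/(-4\sin^2\la)$, with $g(iy)\to1$ as $y\to\infty$, and let
$q_k:=w_k/(\la-k\pi)$. The function $g'/g-\sum_kq_k'/q_k$ is entire. By \eqref{e:Delta} and Cauchy's estimate it is bounded on
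the circles $|\la|=(M+\frac12)\pi$ and tends to zero along the imaginary axis. Hence it vanishes. By Lemma \ref{Lem:product}
and the product formula for the sine, the branch $\sqrt R=-2ig\sin\la$ is
\begin{equation}\label{e:canonical}
\sqrt R=2i\prod_{k\in\Z}\frac{-w_k}{\pi_k}\,.
\end{equation}
This is the canonical root of \cite{KLT}.

Next let $g:=w_nf_n$, $q_n:=1$, and $q_j:=(\la-\si_j)/w_j$ for $j\ne n$, where $\si_j=\si_j^{(n)}$. For $j\ne n$,
\begin{equation}\label{e:q}
\frac{q_j'}{q_j}=\frac{\si_j-\tau_j}{(\la-\si_j)(\la-\tau_j)}-\frac{\ga_j^2}{4(\la-\tau_j)w_j^2}\,.
\end{equation}
For $|j|>N$ and $\la\notin U_j$ this is $O(|\ga_j|^2|\la-j\pi|^{-2})$, by \eqref{e:zeros} and because
$\si_j\in\overline{U_j(\rho)}$. The same bound holds, uniformly, for the finite gap approximations, for which $g$ is the
finite product of the $q_j$. By \eqref{e:approx} and dominated convergence,
\begin{equation}\label{e:logder}
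g'/g=\sum_jq_j'/q_j .
\end{equation}
The function $\mu\in L^p$ in \eqref{e:series} is supported in a horizontal strip. So H\"older's inequality gives
$u(iy)=O(y^{-1-1/p})$, and $g(iy)\to1$. Lemma \ref{Lem:product} yields $w_nf_n=\prod_jq_j$. Together with
\eqref{e:zeta-f} and \eqref{e:canonical}, this is \eqref{e:product}.

\vspace{0.2cm}

\noindent\textit{Asymptotics of the zeros:} Let $|k|>N$, $k\ne n$, and let $\chi$ be the multiple of $f_n/q_k$ with
$\chi(\tau_k)=1$. On the disk $|\la-k\pi|\le\pi/4$ the terms \eqref{e:q} with $|j|\le N$ are $O(k^{-2})$. So
\eqref{e:logder} gives on this disk
\[
\frac{\chi'}{\chi}=\frac1{\tau_n-\la}-\frac{\ga_n^2}{4(\la-\tau_n)w_n^2}+\sum_{j\ne k,n}\frac{q_j'}{q_j}
=\frac1{\tau_n-\la}+O(b_k).
\]
In particular $\chi$ is uniformly bounded there. By \eqref{e:period}, the vanishing of the period at $k$ reads
\[
(\si_k-\tau_k)\int\chi\Big(\tau_k+\frac{\ga_kx}2\Big)d\nu=\int\frac{\ga_kx}2\,\chi\Big(\tau_k+\frac{\ga_kx}2\Big)d\nu .
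\]
The measure $\nu$ is even and $\int x^2d\nu=1/2$. So the integral on the left is $1+O(|\ga_k|^2)$, and the right side is
$\ga_k^2\chi'(\tau_k)/8+O(|\ga_k|^4)$. As $\si_k-\tau_k=O(|\ga_k|^2)$ and $|\ga_k|^2\le b_k$, we obtain \eqref{e:refined}.
\finishproof

\section{Optimality}\label{sec:sharp}
{\em Proof of Theorem \ref{Th:sharp} $(i)$.}
The map $z\mapsto(\sqrt{-iz}-1)/(\sqrt{-iz}+1)$ takes the plane, slit along the closed negative imaginary half-axis,
conformally onto $\D$. It sends $\pm1$ to points of modulus $\tan(\pi/8)=\theta_*$. Let $U'$ be the preimage of the disk of
radius $\theta_*/\vartheta<1$, with the induced parametrization by $\D$. Then $\pm1\in\overline{U'(\vartheta)}$. The domain
$U'$ lies in some disk $|z|<L$ and is disjoint from a small disk $U''$ centered at $0$.

For each integer $j\ge j_0$, with $j_0$ large, take the two domains $j\pi+j^{-3}U'$ and $j\pi+j^{-3}U''$, with the pairs
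\[
j\pi\pm j^{-3}\qquad\mbox{and}\qquad j\pi\pm j^{-4} .
\]
Number these pairs by $\Z\setminus\{0\}$, and let $U_0:=\D$ and $\la_0^\pm:=0$. Let $R$ be an entire function with exactly
these zeros. Then $\la_k^\pm\in\overline{U_k(\vartheta)}$ for all $k$, and $|\ga_k|/r_k=O(1/j)$ for the inner pairs.

We have $f_0=1/\la+S\mu$ on $\Om_\rho$, with $\mu\in L^p$ supported in the domains just described. By H\"older's inequality
the integral of $|\mu|$ over the $l$-th two domains is $O(l^{-3})$. Hence
\begin{equation}\label{e:outer}
f_0(\la)=\frac1{j\pi}+O(j^{-2})\qquad\mbox{on }|\la-j\pi|=1 .
\end{equation}
Put $\ep:=1/j$ and consider $g(z):=f_0(j\pi+\ep^3z)$. The function
\[
V:=g\,\omega,\qquad\omega(z):=\sqrt{(z^2-1)(z^2-\ep^2)}\sim z^2,
\]
is holomorphic in $|z|\le\ep^{-3}$. Decompose $g=g_++g_-$ on $L\le|z|\le\ep^{-3}$. Both periods vanish, so $g_-=O(z^{-2})$
and $(g_-\omega)_+$ is a constant. By \eqref{e:outer}, $g_+(0)\ne0$ and $g_+=g_+(0)(1+O(\ep^3))$ on $|z|=L$. As $\omega$ is
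even and $V=(g\omega)_+$, there is a constant $b=b(j)$ with
\[
V(z)/g_+(0)=z^2+b+O(\ep^3),\qquad|z|\le1 .
\]
The vanishing of the period at the inner pair means that
\[
\int V(\ep x)(1-\ep^2x^2)^{-1/2}d\nu(x)=0 .
\]
This gives $b=-\ep^2/2+O(\ep^3)$. So for large $j$, $V$ has no zero in $|z|\le\ep/2$. In the $\la$-plane this is the disk
$|\la-\tau_k|\le|\ga_k|/4$ of the inner pair.
\finishproof

\noindent{\em Proof of Theorem \ref{Th:sharp} $(ii)$.}
Let $R=\sin^2\la-\sin^2(1/4)$, so that $\la_k^\pm=k\pi\pm1/4$. Start from the disks $|\la-k\pi|<1$ and the corresponding
cycles $A_k$. Denote the exchange of sheets by $\imath$.

For $k\ge1$ let $C_k'$ be the circle $|\la|=k\pi$. Let $C_k''$ be the boundary of a thin neighborhood of the upper half of
the circle $|\la|=k\pi-1/4$. Together with the circle $|\la|=(k-\frac12)\pi$, these two curves bound a region without branch
points. Each of the three curves encloses an even number of branch points. So this region lifts homeomorphically to the
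curve, and $C_k',C_k''$ have closed lifts with
\[
\tilde C_k'-\tilde C_k''=\sum_{|j|<k}A_j
\]
in homology. In particular, the two lifts have the same intersection number with each $A_j$. This number is $0$ for
$j\ne\pm k$, and takes the two values $\pm1$ for $j=k$ and $j=-k$. The curves $\imath\tilde C_k'$ and $\imath\tilde C_k''$ have
the opposite intersection numbers.

Given integers $m_k$, let $h$ be the product, over all $k\ge1$, of $m_k$ Dehn twists along $C_k'$ and $-m_k$ twists along
$C_k''$. The supports are disjoint and locally finite. So $h$ is a homeomorphism of $\C$ that fixes the branch points.
Take for $U_k$ the images of the disks under $h$. The new cycles $A_k'$ are the images of the $A_k$ under the lift of $h$,
which is the product of the twists along the lifted curves. Any form $\omega=\zeta\,d\la/\sqrt R$ with $\zeta$ entire
satisfies $\imath^*\omega=-\omega$. For a suitable direction of the twists, the Picard-Lefschetz formula therefore gives
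$A_0'=A_0$ and
\[
\oint_{A'_{\pm k}}\omega=\oint_{A_{\pm k}}\omega\pm2m_k\sum_{|j|<k}\oint_{A_j}\omega,\qquad k\ge1 .
\]
Suppose that $\oint_{A_j'}\omega=2\pi\de_{j0}$ for all $j$. By induction on $k$, each of the sums equals $2\pi$. Hence
$\oint_{A_k}\omega=-4\pi m_k$. Take $m_k\ge\exp(\exp k)$. Then $\zeta$ is not of finite order. Also, the integral of
$|\zeta/\sqrt R|$ over the annulus $1/2<|\la-k\pi|<1$ tends to infinity, so the integrability condition fails.
\finishproof

\section{Appendix A: Infinite products}
\begin{Lemma}\label{Lem:product}
Let $g$ and $q_k$, $k\in\Z$, be holomorphic and without zeros in a half-plane $\im\la>H$, where $H\ge2$. Assume that each of
them tends to $1$ along the imaginary axis and that $g'/g=\sum_kq_k'/q_k$. Assume also that, for $|k|>N$, $q_k'/q_k$ extends
holomorphically to $|\la-k\pi|>\pi/2$ and is bounded there by $\ep_k|\la-k\pi|^{-2}$, where $\ep_k\to0$.
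Then for large $M$ the function $g_M:=g/\prod_{|k|\le M}q_k$ extends holomorphically to $|\la|\le M$, and
$\sup_{|\la|\le M}|g_M-1|\to0$.
\end{Lemma}
{\em Proof.} The series $g_M'/g_M=\sum_{|k|>M}q_k'/q_k$ is holomorphic on $|\la|\le M$ and is bounded there by
$\sum_{|k|>M}\ep_k/k^2=o(1/M)$. So $g_M$ extends, and $g_M(\la)/g_M(iM)\to1$ uniformly on this disk. Integrating from
$i\infty$ gives $|\log q_k(iM)|\le\ep_k/M$ for $|k|>N$. Since $\frac1M\sum_{N<|k|\le M}\ep_k\to0$, we get $g_M(iM)\to1$.
\finishproof

\section{Appendix B: Segments in the image of a univalent function}
The modulus of a ring domain conformally equivalent to $r<|z|<1$ is $\frac1{2\pi}\log\frac1r$. We use two classical facts
(see \cite[Chapters I and II]{LV}). First, the modulus of the Gr\"otzsch ring $\D\setminus[0,r]$ is strictly decreasing in
$r$ and equals $1/4$ at $r=1/\sqrt2$. Second, suppose that in some conformal metric a ring has area at most $A$, and that
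every closed curve separating its boundary components has length at least $l$. Then its modulus is at most $A/l^2$.

\begin{Lemma}\label{Lem:segment}
If $\psi:\D\to\C$ is univalent and $|\al|,|\be|<\sqrt2-1$, then $\psi(\D)$ contains the segment $[\psi(\al),\psi(\be)]$.
\end{Lemma}
{\em Proof.} We may assume that $\al\ne\be$, $\psi(\al)=-1$ and $\psi(\be)=1$. Let $G$ be the hyperbolic geodesic segment from
$\al$ to $\be$. With $\theta_*=\sqrt2-1$,
\[
\Big|\frac{\al-\be}{1-\bar\al\be}\Big|<\frac{2\theta_*}{1+\theta_*^2}=\frac1{\sqrt2}\,.
\]
So the ring $\psi(\D\setminus G)$ has modulus greater than $1/4$.

Suppose that $\psi$ omits a point $x\in(-1,1)$, and let
\[
\omega:=\frac{d\xi}{\sqrt{(\xi+1)(\xi-x)(\xi-1)}}\,.
\]
The integral of $\omega$ maps the upper half-plane onto a rectangle, with horizontal side $l_1$ and vertical side $l_2$, and
the points $\pm1$ go to opposite corners. In the metric $|\omega|$ the plane has area $2l_1l_2$. The integral of $\omega$ along
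any path from $-1$ to $1$ has the form $m_1l_1+im_2l_2$ with $m_1,m_2$ odd. Along a curve that separates the boundary
components of our ring, the integral of $\omega$ is, up to sign, twice the integral along $\psi(G)$. Such a curve therefore
has length at least $2(l_1^2+l_2^2)^{1/2}$. So the modulus is at most
\[
\frac{2l_1l_2}{4(l_1^2+l_2^2)}\le\frac14\,,
\]
a contradiction.
\finishproof

\begin{thebibliography}{99}

\bibitem{Ah} L. Ahlfors, {\em Lectures on quasiconformal mappings}, 2nd ed., University Lecture Series 38, AMS, 2006.

\bibitem{FKT} J. Feldman, H. Kn\"orrer, E. Trubowitz, {\em Riemann surfaces of infinite genus}, CRM Monograph Series 20,
AMS, 2003.

\bibitem{GKP} B. Gr\'ebert, T. Kappeler, J. P\"oschel, {\em Normal form theory for the NLS equation}, arXiv:0907.3938.

\bibitem{KLT} T. Kappeler, P. Lohrmann, P. Topalov, {\em On normalized differentials on families of curves of infinite
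genus}, arXiv:1002.2725.

\bibitem{KM} T. Kappeler, J.-C. Molnar, {\em On the wellposedness of the defocusing mKdV equation below $L^2$},
arXiv:1606.07052.

\bibitem{KT} T. Kappeler, P. Topalov, {\em On normalized differentials on hyperelliptic curves of infinite genus},
arXiv:1408.7107.

\bibitem{LV} O. Lehto, K. I. Virtanen, {\em Quasiconformal mappings in the plane}, 2nd ed., Springer, 1973.

\bibitem{MO} V. A. Marchenko, I. V. Ostrovskii, {\em A characterization of the spectrum of the Hill operator},
Mat. Sb. 97 (1975), 540--606.

\bibitem{Po} Ch. Pommerenke, {\em Univalent functions}, Vandenhoeck \& Ruprecht, 1975.

\bibitem{RSS} D. Radnell, E. Schippers, W. Staubach, {\em A model of the Teichm\"uller space of genus-zero bordered
surfaces by period maps}, arXiv:1710.06960.

\bibitem{Tr} M. Traizet, {\em Opening infinitely many nodes}, arXiv:1010.4487.

\end{thebibliography}

\end{document}
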